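\documentclass{article}
\usepackage{latexsym, amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\prfe}{\hfill $\Box$\par\smallskip}

\title{Cosmic no-hair and future completeness\\ for the $\T^2$-symmetric Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spacetimes with a two-torus of symmetries are among the simplest inhomogeneous cosmological models which contain gravitational waves. When the symmetry is twisted, their late-time geometry has been understood only under smallness conditions or a priori assumptions. We show that every $\T^2$-symmetric solution of the Einstein-Vlasov system on $\T^3$ with a positive cosmological constant is asymptotically de Sitter-like in the expanding direction. This removes the hypothesis from the cosmic no-hair theorem of Andr\'easson and Ringstr\"om. For vanishing cosmological constant we prove future causal geodesic completeness of all expanding $\T^2$-symmetric vacuum solutions, and of all expanding Gowdy solutions with collisionless matter. The data may be of any size.
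\end{abstract}

\section{Introduction}

On cosmological scales, galaxies can be treated as particles which interact only through gravity. The spacetime metric $\bg$ and the particle distribution $f\geq 0$ then solve the Einstein-Vlasov system
\begin{gather}
\Ric-\tfrac12(\tr\Ric)\,\bg+\Lambda\bg=T,\qquad T=\int \bp\otimes\bp\, f\,d\varpi,\label{EV1}\\
f \text{ is constant along the geodesic flow of } \bg.\label{EV2}
\end{gather}
Here $\Lambda\geq 0$ is the cosmological constant, the momentum $\bp$ ranges over the future unit mass shell, and $d\varpi$ is the invariant measure on the shell. The choice $f=0$ gives the vacuum equations. A survey can be found in \cite{A3}.

Two basic questions concern an expanding solution. The first is whether it is future causally geodesically complete. The second is whether, for $\Lambda>0$, all late-time observers see de Sitter space, as the cosmic no-hair conjecture predicts. For large inhomogeneous data these questions are mostly studied under a symmetry assumption. We consider solutions on $\T^3$ which are invariant under $\T^2$. Such solutions carry two {\it twist} quantities, which vanish in the Gowdy subclass. They are globally foliated by the level sets of the area of the orbits \cite{A1,ARW,BCIM,S}, but this alone answers neither question.

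For $\Lambda=0$, Ringstr\"om \cite{Ri1} proved completeness of vacuum Gowdy spacetimes from a detailed description of their asymptotics. A non-zero twist changes the asymptotics and makes the homogeneous solutions unstable \cite{Ri2}. LeFloch and Smulevici \cite{LS} proved completeness for polarized twisted vacuum solutions which start close to a certain asymptotic regime. A non-polarized counterpart of that regime was analysed in \cite{BIL}. To our knowledge, completeness for general data has remained open both in the twisted vacuum case and in the Gowdy case with matter.

For $\Lambda>0$, the no-hair conjecture was established in homogeneous settings by Wald \cite{W}, and for plane and hyperbolic symmetry with collisionless matter in \cite{TR}. Andr\'easson and Ringstr\"om \cite{AR} proved it for Gowdy solutions of (\ref{EV1})-(\ref{EV2}). Their theorem extends to twisted solutions provided that the lapse satisfies an asymptotic lower bound, called {\it $\lambda$-asymptotics}. The analogous result for scalar fields \cite{Ra} is also conditional in the twisted case.

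The main goal of this paper is to prove that every solution with $\Lambda>0$ has $\lambda$-asymptotics, so that the no-hair conjecture holds in the whole $\T^2$-symmetric class. We also settle the two completeness problems just mentioned.

Our sign estimates resemble an observation of Calogero and Lee on the Nordstr\"om-Vlasov system \cite[Proposition 1]{CL}. In that system the particles have the variable mass $e^\phi$. The distribution function is a transported quantity times $e^{4\phi}$, and the matter contributes to $\phi$ a retarded integral which is non-positive. The matter can therefore be dropped from the estimate, however large it is. Once $f$ is bounded, the source of the field is controlled by the momentum support. We transfer the variable-mass picture to general relativity. In the quotient by $\T^2$ a geodesic becomes a particle of variable mass, and it is an {\it upper} bound on this mass that we need. We obtain it from weights which, up to exact integrating factors, are exponentials of non-positive integrals along light rays.

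In Section \ref{derivation} we reduce the equations and state the results. Section \ref{preliminaries} contains the sign estimates, which already give completeness in the Gowdy case. The twisted solutions are treated in Section \ref{proof}.

\section{Derivation of the reduced system and main results}\label{derivation}

Let $(\theta,x^2,x^3)$ be $2\pi$-periodic coordinates on $\T^3$, with $\T^2$ acting by translations in $x^A$, $A=2,3$. An invariant metric has the form
$$
\bg=g+h_{AB}(dx^A+\mathcal{A}^A)(dx^B+\mathcal{A}^B),
$$
where $g$ is a Lorentzian metric on the two-dimensional quotient. Vectors on the quotient will be identified with their lifts orthogonal to the orbits. We set
$$
R=\sqrt{\det h},\qquad s=\log R,\qquad \hh=R^{-1}h.
$$
The twist quantities $K=(K_2,K_3)$ are defined by $d\mathcal{A}^A=R^{-1}h^{AB}K_B\,\epsilon$, where $\epsilon$ is the volume form of $g$.

Consider smooth $\T^2$-symmetric data on $\T^3$ for which $f$ has compact support, and assume that their maximal globally hyperbolic development is not flat. It is proved in \cite{BCIM,A1,ARW,S} that, for a suitable time orientation, $R$ is a time function with timelike gradient and range $(R_-,\infty)$, whose level sets are compact Cauchy surfaces. We call such a development an {\it expanding solution}. We fix a slice $s=s_0\geq1$ and work in its future. Note that $s\to\infty$ along every future inextendible causal curve.

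On the universal cover of the quotient we choose null coordinates $u_\pm$, increasing to the future, with $u_\pm=\pm\theta$ at $s=s_0$. Thus $g=-\Omega^2du_+du_-$, the initial slice is $u_++u_-=0$, and all functions are invariant under $(u_+,u_-)\mapsto(u_++2\pi,u_--2\pi)$. Put
$$
s_\pm=\partial_\pm s>0,\qquad L_\pm=s_\pm^{-1}\partial_\pm,\qquad
\nu=-g(\nabla s,\nabla s)=4\Omega^{-2}s_+s_-.
$$
Then $L_\pm s=1$, $g(L_+,L_-)=-2/\nu$ and $\nabla s=-\frac\nu2(L_++L_-)$.

Let $\bp$ be the tangent of a causal geodesic, with $\bg(\bp,\bp)=-m^2$, $m\in\{0,1\}$. The components $p_A=\bg(\bp,\partial_A)$ are conserved. With $p=(p_2,p_3)$ we define
$$
|p|_h^2=h^{AB}p_Ap_B,\qquad M^2=m^2+|p|_h^2.
$$
For fixed $(m,p)$, $M$ is a function on the quotient. The projection $\gamma$ of the geodesic satisfies
\begin{equation}\label{geo}
g(\dot\gamma,\dot\gamma)=-M^2,\qquad
\nabla_{\dot\gamma}\dot\gamma=-\tfrac12\nabla M^2+R^{-1}h^{AB}p_AK_B\,\star\dot\gamma,
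\end{equation}
where $\star$ acts as $+1$ on one null direction and as $-1$ on the other. Apart from the last term, this is Nordstr\"om's law of motion with $M$ in place of $e^\phi$. The sources in the field equations are
\begin{gather}
n=\int f\,d\varpi,\qquad P=\int|p|_h^2f\,d\varpi,\qquad \mu=R^{-2}|K|_h^2,\notag\\
V=\frac{\mu+4\Lambda+2n+2P}{\nu}=\frac{\mu+4\Lambda}{\nu}+2T(L_+,L_-).\label{V}
\end{gather}

The matrix $\hh$ takes values in the hyperbolic plane $\mathbb{H}^2$ of positive symmetric matrices with unit determinant. We represent a tangent vector $\delta\hh$ by the trace-free matrix $\hh^{-1}\delta\hh$. The metric is then $X\cdot X'=\frac12\tr(XX')$, and the covariant derivative along $L_\pm$ is
$$
D_\pm X=L_\pm X+\tfrac12[X_\pm,X],\qquad\text{where } X_\pm=\hh^{-1}L_\pm\hh .
$$
For $p\neq0$, the gradient of the function $\log(\hh^{AB}p_Ap_B)$ on $\mathbb{H}^2$ is the unit vector
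$$
e_p=I-2|p|_h^{-2}\,h^{-1}pp^{\mathrm T}.
$$
If $p=0$, the product $|p|_h^2e_p$ is understood to be zero.

The standard Kaluza-Klein formulae for the Ricci tensor give
\begin{align*}
\Ric_{AB}&=-\frac{1}{2R}h_{AC}\nabla^a\big(Rh^{CD}\nabla_ah_{DB}\big)-\frac{K_AK_B}{2R^2},\\
\Ric(L_\pm,L_\pm)&=-\nabla^2s(L_\pm,L_\pm)-\tfrac14\tr\big[(h^{-1}L_\pm h)^2\big],\\
|\Ric(L_\pm,\partial_A)|&=\frac{1}{2R}|L_\pm K_A|.
\end{align*}
By (\ref{EV1}), $\Ric=T+(\Lambda+n/2)\bg$. The trace of the first formula therefore gives $\partial_+\partial_-R=\frac12VRs_+s_-$, that is,
\begin{equation}\label{eqs}
L_\pm\log s_\mp=\nabla^2s(L_+,L_-)=\frac V2-1.
\end{equation}
Its trace-free part, combined with (\ref{eqs}), gives
\begin{equation}\label{eqX}
D_\pm X_\mp=\frac{X_\mp-X_\pm}{2}-\frac V2X_\mp-\frac{1}{2\nu}\Big(\mu\,e_K+2\int|p|_h^2e_pf\,d\varpi\Big).
\end{equation}
The other two formulae become
\begin{gather}
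\nabla^2s(L_\pm,L_\pm)=-\tfrac12-\tfrac12|X_\pm|^2-T(L_\pm,L_\pm),\label{ray}\\
|\partial_\pm K_A|=2R\,|T(\partial_\pm,\partial_A)|.\label{eqK}
\end{gather}
In particular, $K$ is constant in vacuum. From (\ref{eqs}) and (\ref{ray}) we obtain
\begin{equation}\label{eqnu}
L_\pm\log\nu=\frac V2-\frac32-\frac12|X_\pm|^2-T(L_\pm,L_\pm).
\end{equation}

We write $a\lesssim b$ if $a\leq Cb$ with a constant which may depend on the solution, and on a given geodesic, but not on the point of spacetime. A dot denotes the derivative with respect to an affine parameter.

Our first result concerns the Gowdy case.

\begin{theorem}\label{gowdy}
Consider an expanding solution with $\Lambda=0$ and $K\equiv0$. Then $\log R$ is a concave function of the affine parameter along every causal geodesic. In particular, the solution is future causally geodesically complete.
\end{theorem}

A twist destroys the concavity. In vacuum we can bound its total effect.

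\begin{theorem}\label{vacuum}
Every expanding solution with $\Lambda=0$ and $f=0$ is future causally geodesically complete, whatever its twist.
\end{theorem}

Finally let $\Lambda>0$ and $H=\sqrt{\Lambda/3}$. Following \cite{AR}, a future complete solution is called {\it future asymptotically de Sitter-like} if it has a Cauchy surface $\Sigma$ with the following property. For each future inextendible causal curve, the part of its causal past lying to the future of $\Sigma$ is contained in an open set with coordinates ranging over $\{t>t_0,\ |x|<Ce^{-Ht}\}$. In these coordinates the metric and second fundamental form of the slices $t=\mathrm{const}$ approach those of $-dt^2+e^{2Ht}dx^2$ as $t\to\infty$, in every $C^N$ norm defined by the de Sitter slices.

In the notation of \cite{AR} the lapse is written in terms of a function $\lambda$, with $\nu=R^{-3/2}e^{-\lambda/2}$. The condition of $\lambda$-asymptotics is equivalent to
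\begin{equation}\label{lambdaas}
\limsup_{s\to\infty}\ \max_\theta\,\nu\leq\frac{4\Lambda}{3}.
\end{equation}
We shall use the following theorem of \cite{AR}: {\it an expanding solution with $\Lambda>0$ which satisfies (\ref{lambdaas}) is future asymptotically de Sitter-like.}

\begin{theorem}\label{nohair}
Every expanding solution with $\Lambda>0$ satisfies
\begin{equation}\label{main}
\nu\leq\frac{4\Lambda}{3}+\frac{C}{R},\qquad |h^{AB}|\leq C
\end{equation}
for $s\geq s_0$. It is future causally geodesically complete and future asymptotically de Sitter-like.
\end{theorem}

The theorem of \cite{AR} is used only for the last assertion. One case is not settled here: completeness for $\Lambda=0$ when matter and twist are both present. We also make no claim about the precise asymptotics when $\Lambda=0$.

\section{Preliminaries and proof of Theorem \ref{gowdy}}\label{preliminaries}

We first record how the mass varies. If $M\not\equiv0$, then
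\begin{equation}\label{eqM}
L_\pm\log M^2=\frac{|p|_h^2}{M^2}\,(X_\pm\cdot e_p-1)\leq\max\{0,|X_\pm|-1\}.
\end{equation}
The next estimate is our counterpart of \cite[Proposition 1]{CL}. When $\Lambda>0$ we set
$$
\nu_*=\frac{4\Lambda}{3},\qquad W=\max\{1,\nu/\nu_*\}.
$$

\begin{proposition}\label{sign}
For fixed $(m,p)$ we have $\nu M^2\lesssim s_\pm R^{-1/2}$. If $\Lambda>0$, then
\begin{equation}\label{eqW}
L_\pm\log W\leq\frac V2-\frac32
\end{equation}
almost everywhere on each null line, and $s_\pm\gtrsim R^{1/2}$.
\end{proposition}

\noindent{\it Proof:} We may assume $M\not\equiv 0$ in the first claim. By (\ref{eqs}) and (\ref{eqnu}), the value of $\nu M^2R^{1/2}/s_\mp$ at any point of an integral curve of $L_\pm$ is its initial value times $e^\psi$, where
$$
\psi=-\int_{s_0}^s\Big(T(L_\pm,L_\pm)+\frac12|X_\pm|^2-L_\pm\log M^2\Big)\,ds'.
$$
The integrand is non-negative, by $f\geq0$ and (\ref{eqM}). Hence $e^\psi\leq1$, which proves the first claim.

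Where $\nu>\nu_*$, (\ref{eqW}) follows from (\ref{eqnu}). Where $\nu\leq\nu_*$, the left side of (\ref{eqW}) vanishes almost everywhere, while $V\geq4\Lambda/\nu\geq3$. Combining (\ref{eqW}) with (\ref{eqs}) gives $L_\pm\log(s_\mp/W)\geq1/2$. Since $W\geq1$, the last claim follows. \prfe

The matter can also be dropped from the equation for the growth of $s$ along a geodesic. Momentum estimates based on the sign of the matter terms appear, for spherical symmetry, in \cite{A2}.

\begin{proposition}\label{geodesic}
Let $z=M\sqrt{\mu+4\Lambda}$. Along every future directed causal geodesic,
\begin{equation}\label{sddot}
\ddot s\leq\tfrac14z^2+z\,\dot s.
\end{equation}
Consequently, if $s$ is used to label the points of the geodesic,
\begin{equation}\label{sdot}
\dot s(s_1)\leq\dot s(s_0)+\Big(\int_{s_0}^{s_1}z^2\,ds\Big)^{1/2}+\int_{s_0}^{s_1}z\,ds.
\end{equation}
\end{proposition}

\noindent{\it Proof:} Write $\dot\gamma=a_+L_++a_-L_-$. Then $a_\pm\geq0$, $\dot s=a_++a_-$ and $4a_+a_-=\nu M^2$. We have
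$$
\ddot s=\nabla^2s(\dot\gamma,\dot\gamma)+ds(\nabla_{\dot\gamma}\dot\gamma).
$$
By (\ref{V}), (\ref{eqs}) and (\ref{ray}),
\begin{align*}
\nabla^2s(\dot\gamma,\dot\gamma)={}&-\tfrac12\sum_\pm a_\pm^2\big(1+|X_\pm|^2\big)-2a_+a_-+\tfrac14z^2\\
&-T(a_+L_+-a_-L_-,\,a_+L_+-a_-L_-).
\end{align*}
The last term is non-positive, because $T$ is positive semi-definite.

The first force term in (\ref{geo}) vanishes if $M\equiv0$. Otherwise, by (\ref{eqM}), it contributes
\begin{align*}
\frac\nu4(L_++L_-)M^2&=a_+a_-(L_++L_-)\log M^2\\
&\leq a_+a_-\big(|X_+|+|X_-|\big)\leq\tfrac12\sum_\pm a_\pm^2\big(1+|X_\pm|^2\big).
\end{align*}
The second force term contributes at most $|p|_h\sqrt\mu\,|a_+-a_-|\leq z\dot s$. Adding these bounds gives (\ref{sddot}).

By (\ref{sddot}), $d(\dot s^2)/ds\leq\frac12z^2+2z\dot s$. Hence the function
$$
y(s)=\Big(\dot s^2+\frac12\int_s^{s_1}z^2\,ds'\Big)^{1/2}
$$
satisfies $dy/ds\leq z$ on $[s_0,s_1]$, and (\ref{sdot}) follows. \prfe

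\noindent{\it Proof of Theorem \ref{gowdy}:} Here $z=0$, so $\ddot s\leq0$. Thus $s$ grows at most linearly in the affine parameter. Since $s\to\infty$ along a future inextendible geodesic, the affine parameter is unbounded. \prfe

To deal with the twist we need some elementary facts about $\mathbb{H}^2$. Write $|p|_0^2=p_2^2+p_3^2$ and $B=\log\tr\hh^{-1}$.

\begin{lemma}\label{hyp}
Let $b$ be either $B$ or $\log(\hh^{AB}p_Ap_B)$ with a fixed $p\neq0$, and let $e$ be its gradient on $\mathbb{H}^2$. Then $|e|\leq1$, and the derivative of $e$ in a direction $X$ is $X-(X\cdot e)e$. For $b=B$ we have in addition $\exp B\geq2$ and
\begin{equation}\label{angle}
1-|e|^2=4\exp(-2B),\qquad |p|_h^2\,|e_p-e|\leq R^{-1}|p|_0^2\quad\text{for all }p.
\end{equation}
\end{lemma}

\noindent{\it Proof:} The set $\det\hh=1$ is a hyperboloid in the space of symmetric matrices, and $\exp b$ is the restriction to it of a linear function. The Hessian of $\exp b$ is therefore $\exp b$ times the metric. This gives the formula for the derivative of $e$. We already know that $|e_p|=1$.

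For $b=B$, rotate the basis so that $\hh^{-1}$ is diagonal, with eigenvalues $\exp(\pm d)$, $d\geq0$. Then $\exp B=2\cosh d$ and $|e|=\tanh d$. In an $\hh$-orthonormal basis, $e=-\tanh d\ \mathrm{diag}(1,-1)$. The symmetric trace-free matrix $\hh^{AB}p_Ap_B\,(e-e_p)$ then has first row
$$
\big((p_2^2-p_3^2)/\cosh d,\ \ 2p_2p_3\big).
$$
Its norm is at most $p_2^2+p_3^2$. \prfe

We now shift the derivatives of $\hh$ by the vector $e$. In vacuum, with $e=e_K$, this amounts to passing to the wave map associated with a single Killing field, as in \cite{Mo,BCIM}. The choice $b=B$ preserves most of the resulting cancellation when $K$ is not constant.

\begin{proposition}\label{shift}
Let $e$ be as in Lemma \ref{hyp} and put $Y_\pm=X_\pm+e$. Then, almost everywhere on each null line,
\begin{equation}\label{eqY}
L_\pm|Y_\mp|\leq\frac{|Y_+|+|Y_-|}{2}-\frac V2|Y_\mp|+|\mathcal{F}|,
\end{equation}
where
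$$
\mathcal{F}=\Big(\frac{2\Lambda+n}{\nu}-\big(1-|e|^2\big)\Big)e
+\frac1{2\nu}\Big(\mu(e-e_K)+2\int|p|_h^2(e-e_p)f\,d\varpi\Big).
$$
\end{proposition}

\noindent{\it Proof:} Add $D_\pm e=X_\pm-(X_\pm\cdot e)e$ to (\ref{eq X}) and substitute $X_\pm=Y_\pm-e$. Using (\ref{V}) we find
$$
D_\pm Y_\mp=\tfrac12Y_\mp+\tfrac12\big(Y_\pm-2(Y_\pm\cdot e)e\big)-\frac V2Y_\mp+\mathcal{F}.
$$
Since $|e|\leq1$, the map $Y\mapsto Y-2(Y\cdot e)e$ does not increase norms. \prfe

\section{Proof of Theorems \ref{vacuum} and \ref{nohair}}\label{proof}

We begin with two lemmas on functions transported along null lines. All functions are defined on the quotient and are therefore periodic.

\begin{lemma}\label{flux}
Let $F_\pm\geq0$ be locally Lipschitz functions with $\partial_-F_++\partial_+F_-\leq0$. On any segment of an integral curve of $L_\pm$ along which $u_\pm$ varies by at most $2\pi$,
$$
\int F_\pm\,du_\pm\leq\int_0^{2\pi}(F_++F_-)(s_0,\theta)\,d\theta.
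$$
\end{lemma}

\noindent{\it Proof:} Let $q$ be the future endpoint of the segment. We apply Stokes' theorem to the form $F_+du_+-F_-du_-$. If $u_++u_-\leq2\pi$ at $q$, we use the triangle formed by the causal past of $q$, whose base has $\theta$-length at most $2\pi$. Otherwise the two null segments of coordinate length $2\pi$ which end at $q$ form a closed curve in the quotient. We then use the region between this curve and the initial circle. \prfe

\begin{lemma}\label{gronwall}
Let $G_\pm\geq0$ be locally Lipschitz for $s\geq s_1$, and set $\mathcal{G}(s)=\max_\theta\max\{G_+,G_-\}$. Suppose that, almost everywhere on each null line,
$$
L_\pm G_\mp\leq-G_\mp+\tfrac12\mathcal{G}(s)+\tfrac12c+\delta(s),
$$
where $c\geq0$ is a constant and $\delta\geq0$ is continuous. Then
$$
\mathcal{G}(s)\leq c+\mathcal{G}(s_1)e^{-(s-s_1)/2}+\int_{s_1}^se^{-(s-s')/2}\delta(s')\,ds'.
$$
\end{lemma}

\noindent{\it Proof:} Integration along the null lines gives $e^s\mathcal{G}(s)\leq I(s)$, where
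$$
I(s)=e^{s_1}\mathcal{G}(s_1)+\int_{s_1}^se^{s'}\big(\tfrac12\mathcal{G}+\tfrac12c+\delta\big)\,ds'.
$$
Hence $I'\leq\frac12I+e^s(\frac12c+\delta)$, and the claim follows by integration. \prfe

\noindent{\it Proof of Theorem \ref{vacuum}:} The twist is a constant, and by Theorem \ref{gowdy} we may assume that it is not zero. Fix a causal geodesic and regard $z^2=M^2\mu$ as a function on the quotient. We shall prove that
\begin{equation}\label{zdecay}
z^2\lesssim s\,R^{-1/2}.
\end{equation}
This is trivial if $M\equiv0$, so assume $M>0$.

Apply Proposition \ref{shift} with $e=e_K$. Since $|e|=1$, $\Lambda=0$ and $f=0$, we have $\mathcal{F}=0$. Together with (\ref{eqs}) this gives
$$
\partial_\pm\big(s_\mp|Y_\mp|\big)\leq\tfrac12s_+s_-\big(|Y_\pm|-|Y_\mp|\big).
$$
The two right sides add up to zero. Lemma \ref{flux}, with $F_\pm=s_\pm|Y_\pm|$, shows that
\begin{equation}\label{TV}
\int|Y_\pm|\,ds\lesssim1
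\end{equation}
on every segment in the direction $L_\pm$ of coordinate length at most $2\pi$.

Since $\mu=R^{-3}\hh^{AB}K_AK_B$, we have
$$
L_\pm\log\mu=X_\pm\cdot e-3=Y_\pm\cdot e-4.
$$
Moreover $L_\pm\log M^2\leq|Y_\pm|$, by (\ref{eqM}) and $|X_\pm|\leq|Y_\pm|+1$. Hence
$$
L_\pm\log(R^4z^2)\leq2|Y_\pm|.
$$
Let $q'$ be a point in the causal past of $q$ whose null coordinates differ from those of $q$ by at most $2\pi$. Joining $q'$ to $q$ by two null segments and using (\ref{TV}), we obtain
\begin{equation}\label{transfer}
(R^4z^2)(q)\lesssim(R^4z^2)(q').
\end{equation}

It remains to find a suitable $q'$. Let $q$ have coordinates $(u_+,u_-)=(a,b)$. If $a+b\leq2$, we take $q'$ on the initial slice and (\ref{zdecay}) follows.

Suppose $a+b>2$. By the mean value theorem there is $a'\in[a-1,a]$ with $\partial_+R(a',b)\leq R(q)$. By (\ref{eqs}),
$$
\partial_-\log\partial_+R=\tfrac12Vs_-\geq0,
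$$
so $\partial_+R\gtrsim1$ everywhere. In the present case $\mu=V\nu$, and Proposition \ref{sign} gives
$$
R^{1/2}z^2=VR^{1/2}\nu M^2\lesssim Vs_-=2\,\partial_-\log\partial_+R.
$$
Therefore
$$
\int_{b-1}^b(R^{1/2}z^2)(a',u_-)\,du_-\lesssim\log\frac{\partial_+R(a',b)}{\partial_+R(a',b-1)}\lesssim s(q).
$$
At some point $q'$ of this segment we thus have $(R^{1/2}z^2)(q')\lesssim s(q)$. Since $R(q')\leq R(q)$, (\ref{transfer}) yields (\ref{zdecay}).

By (\ref{zdecay}) both integrals in (\ref{sdot}) are bounded. Hence $\dot s\lesssim1$, and the geodesic is future complete. \prfe

\noindent{\it Proof of Theorem \ref{nohair}:} We start by bounding the twist. By Proposition \ref{sign},
$$
-\partial_\pm R^{-1/2}=\tfrac12s_\pm R^{-1/2}\gtrsim1.
$$
Integrating along a null line from the initial slice shows that $u_++u_-\lesssim1$. In other words, the conformal time is finite. The functions
$$
F_\pm=R\int|\bg(\bp,\partial_\pm)|\,f\,d\varpi
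$$
satisfy $\partial_-F_++\partial_+F_-=0$, because the particle current $\int\bp f\,d\varpi$ is divergence free. The conserved quantities $p_A$ are bounded on the support of $f$, so (\ref{eqK}) gives $|\partial_\pm K_A|\lesssim F_\pm$. Every null line consists of a bounded number of segments as in Lemma \ref{flux}. It follows that
\begin{equation}\label{Kbound}
|K|_0\lesssim1,\qquad\mu\lesssim R^{-3}\exp B,\qquad M^2\lesssim1+R^{-1}\exp B.
\end{equation}
The last bound holds for any given geodesic, and uniformly on the support of $f$.

From now on $e$ is the gradient of $B$ on $\mathbb{H}^2$, so that $L_\pm B=X_\pm\cdot e$. Let $\partial_s=\frac12(L_++L_-)$. Averaging the two equations (\ref{eqnu}) and using (\ref{V}), we get
\begin{equation}\label{nus}
\partial_s\nu\leq\frac\mu2+2\Lambda-\nu\Big(\frac32+\frac{|X_+|^2+|X_-|^2}{4}\Big).
\end{equation}
The term which has been dropped is $-\frac\nu2T(L_+-L_-,L_+-L_-)$. We have $|\partial_sB|\leq\frac12(|X_+|+|X_-|)$ and $\frac14|X_\pm|^2-\frac12|X_\pm|\geq-\frac14$. Using also (\ref{Kbound}) and $\exp B\geq2$, we deduce
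$$
\partial_s\big(\nu\exp(-B)\big)\leq-\nu\exp(-B)+\Lambda+CR^{-3}.
$$
Hence there is $s_1\geq s_0$ such that $\nu\exp(-B)\leq2\Lambda$ for $s\geq s_1$. By (\ref{angle}) we then have
$$
0\leq\nu\big(1-|e|^2\big)\leq2\nu\exp(-B)\leq4\Lambda.
$$
So the first term of $\mathcal{F}$ has norm at most $(2\Lambda+n)/\nu$. By (\ref{angle}) and (\ref{Kbound}), the second has norm at most $C(R^{-3}+R^{-1}n)/\nu$. Thus
\begin{equation}\label{Fbound}
|\mathcal{F}|\leq\kappa\,\frac{2\Lambda+n}{\nu},\qquad\kappa=1+CR^{-1},
\end{equation}
for $s\geq s_1$. We increase $s_1$ so that $\kappa\leq2$.

Next we estimate
$$
G_\pm=\max\{2,W|Y_\pm|\}.
$$
Let $\mathcal{G}$ be as in Lemma \ref{gronwall}, and let $n_*(s)$ be the supremum of $n$ over the part of the slice where $\nu>\nu_*$ (zero if this part is empty). We claim that
\begin{equation}\label{eqG}
L_\pm G_\mp\leq-G_\mp+\tfrac12\mathcal{G}+\tfrac32\kappa\Big(1+\frac{n_*}{2\Lambda}\Big)
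\end{equation}
almost everywhere on each null line. There are three cases.
\begin{itemize}
\item[(i)] Where $G_\mp=2$, the left side vanishes almost everywhere, and the right side is positive because $\mathcal{G}\geq2$.
\item[(ii)] Where $G_\mp>2$ and $\nu\leq\nu_*$, we have $G_\mp=|Y_\mp|>\kappa$ and $V\geq3$. By (\ref{V}) and (\ref{Fbound}), $|\mathcal{F}|\leq\kappa V/2$. Hence
$$
-\frac V2|Y_\mp|+|\mathcal{F}|\leq-\frac32\big(|Y_\mp|-\kappa\big),
$$
and (\ref{eqY}) gives (\ref{eqG}).
\item[(iii)] Where $G_\mp>2$ and $\nu>\nu_*$, we combine (\ref{eqY}) with (\ref{eqW}). The terms containing $V$ cancel, and
$$
L_\pm\big(W|Y_\mp|\big)\leq-W|Y_\mp|+\tfrac12W|Y_\pm|+\kappa\,\frac{2\Lambda+n}{\nu_*}.
$$
This implies (\ref{eqG}), since $2\Lambda/\nu_*=3/2$.
\end{itemize}

To control $n_*$ we use the uniform bound on $f$ and the size of its momentum support; a logarithmic estimate of this kind is used in \cite{A1}. Let $\overline{\mathcal{G}}(s)=\max_{[s_1,s]}\mathcal{G}$. Since
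\begin{equation}\label{eqB}
L_\pm B=Y_\pm\cdot e-|e|^2\leq\mathcal{G}\,|e|-|e|^2,
\end{equation}
we have $B\lesssim s\,\overline{\mathcal{G}}(s)$ in the whole past of the slice $s$. By (\ref{Kbound}), $z\lesssim\exp B$ uniformly on the support of $f$. Then (\ref{sdot}) shows that all particles satisfy
$$
\log(1+\dot s)\lesssim s\,\overline{\mathcal{G}}(s).
$$
Let $E$ and $k$ be the energy and the $\theta$-momentum of a particle in the orthonormal frame whose time leg is normal to the slices. Then
$$
\dot s=\sqrt\nu\,E,\qquad E\geq\sqrt{1+k^2},\qquad d\varpi=\frac{dk\,dp_2\,dp_3}{RE}.
$$
Where $\nu>\nu_*$ we therefore have $\log(1+|k|)\lesssim s\,\overline{\mathcal{G}}(s)$ on the support of $f$. As $f$ is bounded and $p$ ranges over a fixed bounded set, integration in $k$ gives
\begin{equation}\label{nstar}
n_*(s)\lesssim s\,e^{-s}\,\overline{\mathcal{G}}(s).
\end{equation}

By (\ref{eqG}) and (\ref{nstar}), Lemma \ref{gronwall} applies with $c=3$ and $\delta(s)=Cse^{-s}\overline{\mathcal{G}}(s)$. It first gives
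$$
\overline{\mathcal{G}}(s)\lesssim1+\int_{s_1}^ss'e^{-s'}\,\overline{\mathcal{G}}(s')\,ds',
$$
so $\overline{\mathcal{G}}$ is bounded by Gronwall's inequality. Inserting this in $\delta$, we obtain
$$
\mathcal{G}(s)\leq3+Ce^{-s/2}.
$$
Since $3|e|-|e|^2\leq2$ for $|e|\leq1$, (\ref{eqB}) now yields $B\leq2s+C$. Hence $\mu\lesssim R^{-1}$ by (\ref{Kbound}), and (\ref{nus}) implies
$$
\partial_s(\nu-\nu_*)\leq-\tfrac32(\nu-\nu_*)+CR^{-1}.
$$
This proves the first estimate in (\ref{main}), and with it (\ref{lambdaas}).

We finally improve the bound on $B$. We know that $|X_\pm|\lesssim1$ and $2\Lambda/\nu\geq\frac32-CR^{-1}$. Where $|X_\mp|\geq1$, the norm of the last term in (\ref{eqX}) is at most $(\mu+2P)|X_\mp|/(2\nu)$. By (\ref{V}) we get at such points
$$
L_\pm|X_\mp|\leq\frac{|X_+|+|X_-|}{2}-\frac{2\Lambda}{\nu}|X_\mp|\leq-|X_\mp|+\tfrac12|X_\pm|+CR^{-1}.
$$
Lemma \ref{gronwall}, applied to $\max\{1,|X_\pm|\}$ with $c=1$ and $\delta=Ce^{-s}$, gives $|X_\pm|\leq1+Ce^{-s/2}$. Therefore $B\leq s+C$, which is the second estimate in (\ref{main}).

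It follows that $z\lesssim1$ along any causal geodesic, and (\ref{sdot}) gives $\dot s\lesssim s$. Since $\int^\infty ds/s=\infty$, the geodesic is future complete. The remaining assertion follows from (\ref{lambdaas}) and the theorem of \cite{AR} quoted in Section \ref{derivation}. \prfe

\begin{thebibliography}{99}

\bibitem{A1} H.~Andr\'easson, {\it Global foliations of matter spacetimes with Gowdy symmetry}, Commun. Math. Phys. 206 (1999), 337--365.

\bibitem{A2} H.~Andr\'easson, {\it Regularity results for the spherically symmetric Einstein-Vlasov system}, Ann. Henri Poincar\'e 11 (2010), 781--803.

\bibitem{A3} H.~Andr\'easson, {\it The Einstein-Vlasov system/kinetic theory}, Living Rev. Relativ. 14 (2011), 4.

\bibitem{ARW} H.~Andr\'easson, A.~D.~Rendall and M.~Weaver, {\it Existence of CMC and constant areal time foliations in $T^2$ symmetric spacetimes with Vlasov matter}, Commun. Partial Differential Equations 29 (2004), 237--262.

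\bibitem{AR} H.~Andr\'easson and H.~Ringstr\"om, {\it Proof of the cosmic no-hair conjecture in the $\T^3$-Gowdy symmetric Einstein-Vlasov setting}, J. Eur. Math. Soc. 18 (2016), 1565--1650.

\bibitem{BCIM} B.~K.~Berger, P.~T.~Chru\'sciel, J.~Isenberg and V.~Moncrief, {\it Global foliations of vacuum spacetimes with $T^2$ isometry}, Ann. Phys. 260 (1997), 117--148.

\bibitem{BIL} B.~K.~Berger, J.~Isenberg and A.~Layne, {\it Stability within $T^2$-symmetric expanding spacetimes}, Ann. Henri Poincar\'e 21 (2020), 675--703.

\bibitem{CL} S.~Calogero and H.~Lee, {\it The non-relativistic limit of the Nordstr\"om-Vlasov system}, Commun. Math. Sci. 2 (2004), 19--34.

\bibitem{LS} P.~G.~LeFloch and J.~Smulevici, {\it Future asymptotics and geodesic completeness of polarized $T^2$-symmetric spacetimes}, Anal. PDE 9 (2016), 363--395.

\bibitem{Mo} V.~Moncrief, {\it Reduction of Einstein's equations for vacuum space-times with spacelike $U(1)$ isometry groups}, Ann. Phys. 167 (1986), 118--142.

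\bibitem{Ra} K.~Radermacher, {\it On the cosmic no-hair conjecture in $T^2$-symmetric non-linear scalar field spacetimes}, preprint (2017).

\bibitem{Ri1} H.~Ringstr\"om, {\it On a wave map equation arising in general relativity}, Commun. Pure Appl. Math. 57 (2004), 657--703.

\bibitem{Ri2} H.~Ringstr\"om, {\it Instability of spatially homogeneous solutions in the class of $\T^2$-symmetric solutions to Einstein's vacuum equations}, Commun. Math. Phys. 334 (2015), 1299--1375.

\bibitem{S} J.~Smulevici, {\it Strong cosmic censorship for $T^2$-symmetric spacetimes with cosmological constant and matter}, Ann. Henri Poincar\'e 9 (2008), 1425--1453.

\bibitem{TR} S.~B.~Tchapnda and A.~D.~Rendall, {\it Global existence and asymptotic behaviour in the future for the Einstein-Vlasov system with positive cosmological constant}, Class. Quantum Grav. 20 (2003), 3037--3049.

\bibitem{W} R.~M.~Wald, {\it Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant}, Phys. Rev. D 28 (1983), 2118--2120.

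\end{thebibliography}

\end{document}
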